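\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\KM}{\mathrm{K}^{\mathrm{M}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}

\begin{document}

\title{A Short Proof of Koszulity for Local and Global Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positselski proved that the Milnor ring of a local or global field
modulo a prime~$l$ is Koszul, and established two module Koszulity
properties under some restrictions at $l=2$.
We give a short proof of these results and remove the restrictions.
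We also show that every ideal generated in degree one is a Koszul module.
Everything is deduced from one decomposition of the components of
degree at least two into cyclic modules, which comes from Artin
reciprocity. No Gr\"obner bases are needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\setcounter{subsection}{-1}

\subsection{{}}
Fix a prime~$l$ and put $k=\Z/l$.
For a field $K$, let $A=\KM(K)/l$ be its Milnor ring modulo~$l$.
When $l\ne\chr K$, the norm residue isomorphism identifies $A$ with
the Galois cohomology algebra $\bigoplus_n H^n(G_K,\mu_l^{\otimes n})$.
We will work with $A$ throughout.
The group $A_1=K^*/K^{*l}$ is written additively, and $\eps\in A_1$
denotes the class of~$-1$.
Thus $2\eps=0$, and $x(x+\eps)=0$ for all $x\in A_1$.

Let $B=k\oplus B_1\oplus B_2\oplus\dotsb$ be a graded algebra and
$M$ a graded left $B$-module.
Write $H_{i,j}(B,M)=\Tor^B_{i,j}(k,M)$, where $j$ is the internal degree.
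We call $M$ \emph{$m$-linear} if $H_{i,j}(B,M)=0$ for $j\ne i+m$.
The algebra $B$ is \emph{Koszul} if $k$ is $0$-linear.
The \emph{Koszul modules} of~\cite{Pos} are the $1$-linear ones.

\subsection{{}}
The question whether $A$ is Koszul originates in the work of
Positselski and Vishik~\cite{PV}, who settled it for $K=\Q$.
Positselski later proposed two conjectures about
modules~\cite{Pbog,Pdiv}.
One concerns the ideals $Ac$ with $c\in A_1$.
The other concerns the algebra $\Lambda$ generated by $A_1$ subject
only to the relations $x(x+\eps)=0$, and the ideal of Steinberg
relations $J=\ker(\Lambda\to A)$.
For $\eps=0$, the algebra $\Lambda$ is the exterior algebra of~$A_1$.
We prove the following.

\begin{thm}
Let $K$ be an algebraic extension of\/ $\R$, $\Q_p$, $\F_p((z))$,
$\Q$, or\/ $\F_p(z)$, and let $l$ be any prime. Then
\begin{enumerate}
\item the algebra $A$ is Koszul;
\item every ideal of $A$ generated by a subspace of $A_1$ is
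a $1$-linear $A$-module;
\item the $\Lambda$-module $A_+=A_1\oplus A_2\oplus\dotsb$ is
$1$-linear, and the $\Lambda$-module $J$ is $2$-linear.
\end{enumerate}
\end{thm}

The main result of Positselski's paper~\cite{Pos} consists of
part~(1), part~(2) for the ideals $Ac$, and part~(3).
For global fields it assumes $c^2=0$ in~(2) and $\eps=0$ in~(3).
The remark in~\cite[Section~4]{Pos} explains why the method used
there has difficulty with the latter assumption.
For global fields, the removal of these assumptions and the passage
to arbitrary ideals generated in degree one appear to be new.

\subsection{{}}
The proof in~\cite{Pos} constructs well-ordered bases of the whole
space $A_1$ that give rise to quadratic Gr\"obner bases.
The construction changes with the assertion being proved and with
the roots of unity in~$K$.
It relies on class groups, $S$-units and, for part~(3), a choice of
Lagrangian subspaces.

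Our starting point is that a homology class involves only a finite
subspace $U\subset A_1$.
So it is enough to describe how $U$ acts, and the description may
depend on~$U$.
We show that
\begin{quote}
\emph{$A_2$ has a basis of products $w=xy$ such that $Uy\subset kw$.}
\end{quote}
The factors $x$ and $y$ are chosen separately for each~$w$, with no
compatibility to arrange.

For odd $l$ one has $\eps=0$ and $A_3=0$, and the Theorem follows at once.
If $c\in U$, then either $cy=0$ or $w$ is a multiple of~$cy$.
In both cases $w$ is divisible by an element of degree one
annihilating~$c$, and a standard induction gives (1) and~(2).
Also, $ky\oplus kw$ is a $1$-linear module over the exterior algebra
of $U+kx$, and this gives~(3).
For $l=2$ one has to keep track of $\eps y$ as well, and each real
place contributes a free $k[\eps]$-module.

We do not recover the PBW-bases of~\cite{Pos}, nor do we discuss
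the supplementary results of that paper on general Henselian fields.

\subsection{{}}
Several of the ingredients are known.
The induction on colon ideals in~\ref{colon} is due to Herzog, Hibi,
and Restuccia~\cite{HHR} and to Conca, Trung, and Valla~\cite{CTV};
see~\cite{Pio} for noncommutative algebras.
Property~(2) is Conca's \emph{universal Koszulity}~\cite{Con}.
It was brought into Galois cohomology by Min\'a\v c, Palaisti,
Pasini, and T\^an~\cite{MPPT}, who treat finitely generated
pro-$l$ groups.
Their results include (1) and~(2) for nonarchimedean local fields
containing~$\mu_l$.
Palaisti~\cite{Pal} studies an infinite-dimensional variant and gives
a conditional local-global criterion for it.

Lemma~\ref{prescribed} is a form of the classical existence theorem
for elements with given Hilbert symbols; compare
\cite[Chapter~III, Theorem~4]{Ser1}, \cite[Exercise~2]{CF},
and~\cite[Section~5]{Tate}.
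We include a proof.
The use of auxiliary primes, of a tree of symbols supported at two
places, and of two-dimensional modules over an exterior algebra has
its precedent in~\cite[Subsection~1.7 and Section~4]{Pos}.
No result of~\cite{Pos} is used below.

\subsection{{}}
Sections~1 and~2 contain the algebraic and the arithmetic preliminaries.
The decomposition of $A_{\ge2}$ is constructed in Section~3.
Parts (1) and~(2) of the Theorem are deduced from it in Section~4,
and part~(3) in Section~5.

\section{Preliminaries on Colon Ideals}

\subsection{Homology}\label{homology}
The groups $H_{i,*}(B,M)$ are computed by the bar complex with terms
$B_+^{\otimes i}\otimes M$.
Hence they are functorial in the pair $(B,M)$, and they commute with
direct sums of modules and with filtered colimits of pairs.
If $M$ lives in degrees $\ge m$, then $H_{i,j}(B,M)=0$ for $j<i+m$.
For a homogeneous left ideal $I\subset B_+$ one has
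$H_{i,j}(B,I)\simeq H_{i+1,j}(B,B/I)$.
So $I$ is $1$-linear if and only if $B/I$ is $0$-linear.

\subsection{Colon ideals}\label{colon}
Let $B$ be generated by $B_1$, with $xy=-yx$ for $x,y\in B_1$.
All homogeneous left ideals of $B$ are then two-sided.
For such an ideal $I$ and $c\in B_1$, put
$(I:c)=\{a\in B\mid ac\in I\}$.

\begin{lem}
Suppose that $(I:c)$ is generated in degree one whenever $I$ is
generated by a finite subspace $I_1\subset B_1$ and
$c\in B_1\setminus I_1$.
Then $B/I$ is $0$-linear for every ideal $I$ generated in degree one.
In particular, $B$ is Koszul.
\end{lem}

\begin{proof}
We show by induction on $i$ that $H_{i,j}(B,B/I)=0$ for all $j\ne i$
and all $I$ generated in degree one.
The case $i=0$ is clear.
For $i\ge1$, passing to a colimit, we may assume that $I_1$ is finite.
We use a second induction on $\dim I_1$, the case $I=0$ being trivial.
For $c\in B_1\setminus I_1$, the kernel of $B/I\to B/(I+Bc)$ is
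$B/(I:c)$ with the degrees raised by one.
This gives an exact sequence
$$
 H_{i,j}(B,B/I)\longrightarrow H_{i,j}(B,B/(I+Bc))
 \longrightarrow H_{i-1,j-1}(B,B/(I:c)).
$$
For $j\ne i$ the outer terms vanish by the two induction hypotheses,
so the middle one does too.
For the last assertion take $I=B_+$.
\end{proof}

\subsection{Twisted exterior algebras}\label{twisted}
Let $V$ be a $k$-vector space with a marked vector $\eps$ such that
$2\eps=0$.
Denote by $\Lambda(V)$ the algebra generated by $V$ with the relations
$x(x+\eps)=0$ for $x\in V$.
Polarizing these relations gives $xy=-yx$.
If $\eps=0$, this is the exterior algebra.
If $\eps\ne0$, then $l=2$, and for any basis $\eps,\,x_\alpha$ of~$V$
we have
$$
 \Lambda(V)=k[\eps][x_\alpha]/(x_\alpha^2+\eps x_\alpha),
$$
since $x\mapsto x(x+\eps)$ is additive in a commutative ring of
characteristic~$2$.
This algebra is free over $k[\eps]$ on the square-free monomials in
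the~$x_\alpha$.

For a subspace $H\subset V$ we have $\Lambda(V)/(H)=\Lambda(V/H)$,
where the marked vector of $V/H$ is the image of~$\eps$.
In particular, if $H$ is a hyperplane, then $\Lambda(V/H)$ is
$k[t]/(t^2)$ when $\eps\in H$, and $k[\eps]$ when $\eps\notin H$.

\begin{lem}
The $\Lambda(V)$-module $\Lambda(V/H)$ is $0$-linear for every
subspace $H\subset V$.
In particular, $\Lambda(V)$ is Koszul.
\end{lem}

\begin{proof}
By Lemma~\ref{colon}, it suffices to show that
$((H):c)=(H)+(c+\eps)$ for $c\notin H$.
Replacing $V$ by $V/H$, we may assume $H=0$.
If $c=\eps\ne0$, both sides are zero.
Otherwise write $V=V'\oplus kc$ with $\eps\in V'$.
Then $\Lambda(V)$ is a free left $\Lambda(V')$-module with basis $1,c$.
For $a,b\in\Lambda(V')$, the product $(a+bc)c=(a-b\eps)c$ vanishes
exactly when $a+bc=b(c+\eps)$.
\end{proof}

\section{Preliminaries on Local and Global Fields}
\setcounter{subsection}{-1}

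\subsection{Reduction to finite extensions}
The algebras $A$ and $\Lambda$ and the ideal $J$ commute with directed
unions of fields.
An ideal generated by a subspace $I_1\subset A_1$ is the colimit of
the ideals generated by the preimages of~$I_1$.
By~\ref{homology}, it suffices to prove the Theorem for \emph{finite}
extensions $K$ of the five fields listed in it.
We assume from now on that $K$ is such an extension.

If $l=\chr K$, then $[K:K^l]=l$ and $A_2=0$
\cite[Proposition~I.5.13]{BT}.
In the rest of this section $l\ne\chr K$.
All groups of $l$-th roots of unity are written additively.

\subsection{Local fields}\label{local}
Let $K$ be a local field.
We use the following facts; see \cite[Chapter~XIV]{Ser2},
\cite[Corollary on p.~268]{Tate}, and~\cite[Section~1]{Mil}.

If $K=\C$ or $\mu_l\not\subset K$, then $A_2=0$.
Otherwise the Hilbert symbol is a nondegenerate skew-symmetric
pairing $A_1\times A_1\to\mu_l$, and it induces an isomorphism
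$A_2\simeq\mu_l$.
In this case either $K=\R$, $l=2$, and $A=k[\eps]$, or else $K$ is
nonarchimedean and $\dim A_1\ge2$.

\subsection{Global fields}\label{global}
Let $K$ be a global field.
Denote by $P$ the set of its noncomplex places $v$ such that
$\mu_l\subset K_v$.
Real places belong to $P$ only if $l=2$.
For $v\in P$, put $V_v=K_v^*/K_v^{*l}$ and $\mu_v=\mu_l(K_v)$, and let
$(\,\cdot\,,\,\cdot\,)_v$ be the Hilbert symbol.
The formula $h(xy)=((x,y)_v)_{v\in P}$ defines a linear map
$$
 h\colon A_2\longrightarrow\textstyle\bigoplus_{v\in P}\mu_v.
$$
We need three classical results.

\smallskip
(G1) \emph{The map $h$ is injective. If $\mu_l\subset K$, then
the components of $h(w)$ sum to zero for every $w\in A_2$.}

For $\mu_l\subset K$, this is Tate's isomorphism
$A_2\simeq H^2(G_K,\mu_l^{\otimes2})$ \cite[Theorem~5.1]{Tate}
together with the description of the Brauer group of~$K$
\cite[Chapter~VII]{CF}.
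In general, an element $w\in\ker h$ vanishes over every completion of
$K$ by~\ref{local}, and hence vanishes over $K(\mu_l)$.
Taking the norm gives $[K(\mu_l):K]\,w=0$.
This degree divides $l-1$, so $w=0$.

\smallskip
(G2) \emph{For $n\ge3$, the map
$A_n\to\bigoplus_{v\text{ real}}\KM_n(K_v)/l$ is an isomorphism}
\cite[Theorem~II.2.1]{BT}.

\smallskip
(G3) \emph{Let $L/K$ be a finite abelian extension, with local
reciprocity maps $\theta_v\colon K_v^*\to\Gal(L/K)$.
Each $\theta_v$ kills the local norms, and the kernel of
$\prod_v\theta_v$ on the id\`ele group $\mathbb I_K$ is
$K^*N_{L/K}\mathbb I_L$.
At a finite place $v$ unramified in $L$, the map $\theta_v$ kills
the units and sends uniformizers to the Frobenius element.
Every element of\/ $\Gal(L/K)$ is the Frobenius element of some such place.}

These are Artin's reciprocity law \cite[Chapters VI and~VII]{CF} and
the abelian case of Chebotarev's theorem \cite[Chapter~6]{FJ}.
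We apply them when $\mu_l\subset K$ and $L=K(\sqrt[l]{U})$ for a finite
subspace $U\subset A_1$.
Then $\Gal(L/K)=\Hom(U,\mu_l)$, and $\theta_v(b)$ is the homomorphism
$u\mapsto(u,b)_v$.

\subsection{Elements with prescribed symbols}\label{prescribed}
We keep the notation of~\ref{global}.

\begin{lem}
Let $U\subset A_1$ be a finite subspace, let $S\subset P$ be a finite
set, and let $b_v\in V_v$ be given for $v\in S$.
If $\mu_l\subset K$, assume that
\begin{equation}\tag{$*$}
 \textstyle\sum_{v\in S}(u,b_v)_v=0\qquad\text{for all }u\in U.
\end{equation}
Then there is $y\in A_1$ whose image in $V_v$ is $b_v$ for all
$v\in S$, and such that $(u,y)_v=0$ for all $u\in U$ and
$v\in P\setminus S$.
\end{lem}

\begin{proof}
Suppose first that $\mu_l\subset K$, and put $L=K(\sqrt[l]{U})$.
Let $\beta$ be an id\`ele representing $b_v$ at $v\in S$ and equal to
$1$ elsewhere.
By $(*)$ and~(G3), $\beta=y\,N_{L/K}(z)$ with $y\in K^*$ and
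$z\in\mathbb I_L$.
By weak approximation, there is $t\in L^*$ such that $z/t$ is an
$l$-th power at all places over~$S$.
Replace $y$ and $z$ by $y\,N_{L/K}(t)$ and $z/t$.
Now $y$ has class $b_v$ at each $v\in S$ and is a local norm from $L$
at all other places, as required.

Otherwise, put $F=K(\mu_l)$ and $d=[F:K]$, which is invertible in~$k$.
The places of $F$ over any $v\in P$ correspond to the $d$ embeddings
$\iota\colon F\to K_v$ over~$K$, and have completion~$K_v$.
Prescribe the class $d^{-1}b_v$ at every place over $v\in S$.
For fixed $u\in U$ and $v\in S$, the resulting symbols are the $d$
conjugates $\iota^{-1}\bigl((u,d^{-1}b_v)_v\bigr)\in\mu_l(F)$.
Their sum lies in $\mu_l(K)=0$.
So $(*)$ holds over $F$, and the first case provides
$y'\in F^*/F^{*l}$.
The image of $y=N_{F/K}(y')$ in $V_v$ is $\sum_\iota\iota(y')$ for
every $v\in P$.
Hence $y$ has the required properties.
\end{proof}

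\section{Decomposition into Cyclic Modules}\label{decomposition}

The following statement is all that the last two sections need to
know about~$K$.

\begin{prop}
Let $U\subset A_1$ be a finite subspace containing~$\eps$.
Then $A_{\ge2}$ is a direct sum of cyclic $A$-modules $Aw$, where each
generator is a nonzero product $w=xy$ with $x,y\in A_1$ and
$$
 Uy\subset kw,
$$
and is of one of the following two types:
\begin{enumerate}
\item[(a)] $\eps y=0$ and $Aw=kw$;
\item[(b)] $\eps y=w$, and $w,\,\eps w,\,\eps^2w,\dotsc$ is a basis of $Aw$.
\end{enumerate}
\end{prop}

\begin{proof}
If $A_2=0$, there is nothing to prove.
So let $A_2\ne0$; in particular, $l\ne\chr K$.

\smallskip
\emph{Local fields.}
For $K=\R$ take $x=y=\eps$, which gives type~(b).
For nonarchimedean $K$, the inequality $\dim A_1\ge2$ shows that every
$c\in A_1$ annihilates some nonzero $y\in A_1$.
By nondegeneracy $A_2=A_1y$, so $cA_2=0$.
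Thus $A_3=0$.
Taking $c=\eps$ and choosing $x$ with $xy\ne0$, we get a generator of
type~(a).

\smallskip
\emph{Global fields: construction of one generator.}
Let $S\subset P$ consist of two places if $\mu_l\subset K$, and of one
place otherwise.
Suppose that we are given \emph{nonzero} classes $b_v\in V_v$,
$v\in S$, satisfying $(*)$ if $\mu_l\subset K$.
Let $y$ be the element provided by Lemma~\ref{prescribed}.

By nondegeneracy, we can choose $a_v\in V_v$, $v\in S$, so that
the symbols $(a_v,b_v)_v$ are nonzero and, if $\mu_l\subset K$, have
sum zero.
Apply Lemma~\ref{prescribed} again, to the subspace $ky$ and
the classes~$a_v$.
We obtain $x\in A_1$ such that, for $w=xy$, the support of $h(w)$ is
exactly~$S$.
By~(G1), the elements of $A_2$ supported in $S$ form a space of
dimension at most one.
This space contains $w$ and $Uy$, so $Uy\subset kw$.

\smallskip
\emph{The case $\mu_l\not\subset K$.}
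Here $l$ is odd, so $\eps=0$, and $A_3=0$ by~(G2).
For each $v\in P$, perform the construction with $S=\{v\}$ and any
$b_v\ne0$.
By~(G1), the resulting elements form a basis of~$A_2$.
They are all of type~(a).

\smallskip
\emph{The case $\mu_l\subset K$.}
Let $Q\subset P$ be the set of finite places unramified in
$L=K(\sqrt[l]{U})$, and fix $p_0\in Q$.
To each $v\in P\setminus\{p_0\}$ we assign a place
$p\in Q\setminus\{v\}$ and nonzero classes $b_v\in V_v$, $b_p\in V_p$
as follows.
\begin{itemize}
\item If $v\in Q$, take $p=p_0$, and let $b_v$ and $b_p$ be nonzero
classes of units. They exist because $V_v$ and $V_p$ have dimension
at least two.
\item If $v\notin Q$, choose $b_v\ne0$. When $v$ is finite, we require
$(\eps,b_v)_v=0$, which is possible because $\dim V_v\ge2$.
Take $p\in Q$ with Frobenius element $\theta_v(b_v)^{-1}$, and let
$b_p$ be the class of a uniformizer.
\end{itemize}
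In both cases $(*)$ holds for $S=\{v,p\}$ by~(G3).
Let $w_v=xy$ be the element constructed from these data.
The pairs $\{v,p\}$ are the edges of a tree with vertex set~$P$.
Hence the vectors $h(w_v)$ form a basis of the subspace of
$\bigoplus_P\mu_l$ on which the components sum to zero.
By~(G1), the $w_v$ form a basis of~$A_2$.

The product $\eps y$ is a multiple of $w_v$, and the component of
$h(\eps y)$ at $v$ is $(\eps,b_v)_v$.
If $v$ is finite, this symbol vanishes, so $\eps y=0$.
Moreover, $w_v$ vanishes at all real places, so $A_1w_v=0$ by~(G2).
This is type~(a).
If $v$ is real, then $l=2$ and $b_v$ is the class of~$-1$, so
$\eps y=w_v$.
The only real place at which $w_v$ is nonzero is~$v$.
By~(G2), for $n\ge1$ the space $A_nw_v$ is the one-dimensional
summand of $A_{n+2}$ corresponding to~$v$, and it is spanned by
$\eps^nw_v$.
This is type~(b).
These descriptions also show that $A_{\ge2}=\bigoplus_v Aw_v$.
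\end{proof}

\section{Koszulity of the Algebra and Its Ideals}

\begin{proof}[Proof of parts \textup{(1)} and \textup{(2)} of the Theorem]
By~\ref{homology}, it is enough to check the hypothesis of
Lemma~\ref{colon} for~$A$.
Let $I$ be generated by a finite subspace $I_1\subset A_1$, and let
$c\in A_1\setminus I_1$.
Put $C=(I:c)$, and let $C'\subset C$ be the ideal generated by~$C_1$.
Note that $C_0=0$ and that $C_1$ contains $I_1$ and $c+\eps$.
We have to show that $C_n\subset C'$ for $n\ge2$.

Apply the Proposition to $U=I_1+kc+k\eps$.
Write $A_{\ge2}=M\oplus N$, where $M$ is the sum of the summands $Aw$
with $w\in C'$, and $N$ is the sum of the others.

Consider a generator $w=xy$ of one of the summands of~$N$.
Since $w\notin C'$, we have $y\notin C_1$, so $cy\ne0$.
Also $uy=0$ for all $u\in U\cap C_1$, since otherwise $w$ would be
a multiple of $uy\in C'$.
Therefore $I_1y=0$ and $\eps y=-cy\ne0$.
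Thus $w$ is of type~(b), $l=2$, and $cy=\eps y=w$.
It follows that
$$
 I_1w=\eps I_1y=0\qquad\text{and}\qquad cw=\eps cy=\eps w.
$$
So $I_1$ annihilates $N$, while $c$ acts injectively on~$N$.

Now let $a\in C_n$ with $n\ge2$.
Then $ac\in I_1A_n\subset I_1M\subset M$.
The component of $a$ in $N$ is therefore killed by~$c$, and so is zero.
Hence $a\in M\subset C'$.
\end{proof}

\section{Koszulity of the Ideal of Steinberg Relations}

\begin{proof}[Proof of part \textup{(3)} of the Theorem]
We have $\Lambda=\Lambda(A_1)$ in the notation of~\ref{twisted}.
By~\ref{homology}, to prove that $A_+$ is $1$-linear we only need to
show that every class $\xi\in H_{i,j}(\Lambda,A_+)$ with $j>i+1$ is zero.

The module $A_+/A_{\ge2}$ is a direct sum of copies of $k$ in degree one.
It is $1$-linear, since $\Lambda$ is Koszul.
Hence $\xi$ comes from $H_{i,j}(\Lambda,A_{\ge2})$.
As $\Lambda$ is the colimit of the algebras $\Lambda(U)$ over
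the finite subspaces $U\subset A_1$ containing~$\eps$, the class $\xi$
comes from $H_{i,j}(\Lambda(U),A_{\ge2})$ for one such~$U$.
Apply the Proposition to this~$U$.
It suffices to show that for each summand $Aw$, $w=xy$, the map
\begin{equation}\tag{$**$}
 H_{i,j}(\Lambda(U),Aw)\longrightarrow H_{i,j}(\Lambda,A_+)
\end{equation}
is zero.

Put $U'=U+kx$.
Since $U'y=kw$, the subspace $H=\{u\in U'\mid uy=0\}$ is a hyperplane
in~$U'$.
The $\Lambda(U')$-submodule of $A_+$ generated by $y$ is
$Y=ky\oplus Aw$, and multiplication by $y$ gives a surjection
$\Lambda(U'/H)\to Y$ raising degrees by one.
This surjection is an isomorphism.
Indeed, in type~(a) we have $\eps\in H$, so
$\Lambda(U'/H)=k[t]/(t^2)$, while $Y=ky\oplus kw$.
In type~(b) we have $\eps\notin H$, so $\Lambda(U'/H)=k[\eps]$, while
$Y$ has the basis $y,\,\eps y,\,\eps^2y,\dotsc$.
By Lemma~\ref{twisted}, $Y$ is a $1$-linear $\Lambda(U')$-module.
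The map $(**)$ factors through $H_{i,j}(\Lambda(U'),Y)=0$.
This proves that $A_+$ is $1$-linear.

Finally, the sequence $0\to J\to\Lambda_+\to A_+\to0$ gives an exact
sequence
$$
 H_{i+1,j}(\Lambda,A_+)\longrightarrow H_{i,j}(\Lambda,J)
 \longrightarrow H_{i,j}(\Lambda,\Lambda_+).
$$
The outer terms vanish for $j>i+2$, because $A_+$ and $\Lambda_+$ are
$1$-linear.
The middle term vanishes for $j<i+2$, because $J$ lives in
degrees~$\ge2$.
So $J$ is $2$-linear.
\end{proof}

\end{document}
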